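\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\fR}{\mathfrak R}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\cn}{\nabla^{Ch}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The Levi-Civita Ricci form on Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short intrinsic proof of the theorem of Liu and
Yang that the first Levi-Civita Ricci form of a compact Hermitian manifold
equals $\Theta^{(1)}-\frac12(\p\p^*\omega+\bp\bp^*\omega)$ and hence
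represents the first Aeppli-Chern class. The proof consists of
differentiating the equation $JZ=-\sq Z$ and taking a trace. It needs no
Hermitian commutation identity, Christoffel symbols or normal coordinates.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $(M,J)$ be a complex manifold of dimension $n$ with a $J$-invariant
Riemannian metric $g$, and let $\omega=g(J\cdot,\cdot)$. The bundle
$T^{1,0}M$ carries the Chern connection $\cn$ and also the projection $\hn$
of the Levi-Civita connection $\nabla$ of $g$. We write $\Theta$ and $\fR$
for their curvatures, which are $2$-forms with values in
$\mathrm{End}(T^{1,0}M)$. The \emph{first Chern-Ricci form} and the
\emph{first Levi-Civita Ricci form} are
\[
\Theta^{(1)}=\sq\tr\Theta\qquad\text{and}\qquad
\fR^{(1)}=\big(\sq\tr\fR\big)^{1,1}.
\]
The form $\Theta^{(1)}$ is closed and of type $(1,1)$. As in \cite{LY1}, we
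omit the factor $2\pi$ and denote its de Rham and Dolbeault classes by
$c_1(M)$, and its Bott-Chern class by $c_1^{BC}(M)$. Its class in
\[
H^{1,1}_A(M)=\frac{\{\alpha\in\Omega^{1,1}(M):\p\bp\alpha=0\}}
{\p\,\Omega^{0,1}(M)+\bp\,\Omega^{1,0}(M)}
\]
is the \emph{first Aeppli-Chern class} $c_1^{AC}(M)$. Our purpose is to
simplify the proof of the main theorem of \cite{LY1}.

\begin{theorem}[{Liu-Yang \cite[Theorem~1.2]{LY1}}]\label{main}
Every compact Hermitian manifold $(M,\omega)$ satisfies
\begin{equation}\label{formula}
\fR^{(1)}=\Theta^{(1)}-\frac12\big(\p\p^*\omega+\bp\bp^*\omega\big),
\end{equation}
so that $\fR^{(1)}$ is a representative of $c_1^{AC}(M)\in H^{1,1}_A(M)$.
Furthermore,
\begin{enumerate}
\item $\fR^{(1)}=\Theta^{(1)}$ exactly when $\omega$ is balanced, i.e.
$d^*\omega=0$;
\item when $\bp\p^*\omega=0$, the same form $\fR^{(1)}$ also represents
$c_1(M)\in H^2_{dR}(M)$.
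\end{enumerate}
\end{theorem}

In \cite{LY1}, formula \eqref{formula} is obtained by expanding each of its
four terms in normal coordinates. The shortest earlier proof we know is the
later one of Liu and Yang \cite[Theorem~4.1]{LY2}, which avoids normal
coordinates. Both proofs start from the relation
\begin{equation}\label{old}
\bp^*\omega=2\sq\;\overline{\Gamma_{\bar ik}^k}\,dz^i ,
\end{equation}
where the $\Gamma$'s are the Christoffel symbols of $\hn$. This relation is
stated without proof in \cite{LY2}. Its proof in \cite[Lemma~3.3]{LY1} and
\cite[Lemma~3.1]{HLY} has three inputs: the Hermitian commutation identity
$[\bp^*,L]=\sq(\p+[\Lambda,\p\omega])$, the coordinate expression of
$\Lambda\p\omega$, and the expression of the Christoffel symbols by
derivatives of the metric. See also \cite[Lemma~2.3]{CCN}, where the
commutation identity is replaced by a computation with test forms.

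We use none of these three inputs, and we never have to compute $d\omega$
or to write either connection in terms of the metric. Our observation is
that, for a vector field $Z$ of type $(0,1)$, the two quantities to be
compared are the trace of one and the same endomorphism,
\[
X\longmapsto(\nabla_XJ)Z .
\]
Its trace on $T_\C M$ is $(d^*\omega)(Z)$. It takes values in $T^{1,0}M$,
and on $T^{1,0}M$ it equals $-2\sq\,(\hn_Z-\cn_Z)$.

Our contribution is this derivation; the identities themselves are known.
Lemma~\ref{key} below is an invariant form of \eqref{old}. The resulting
relation \eqref{full} between the full Ricci forms is a case of Gauduchon's
formula for the canonical Hermitian connections \cite{Ga}; see also
\cite[Section~4]{FZ}. Comparing Ricci forms by the trace of the difference
of two connections is standard, and is done in this setting in \cite{WY}.
Broder and Stanfield \cite[Section~2.3]{BS} likewise describe this
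difference by its values in $(0,1)$ directions. Closest in spirit is the
work of Mart\'{\i}n Cabrera \cite{MC}, who also works with $\nabla J$ and
its trace, and compares the Ricci forms using an explicit formula for the
whole Chern connection in terms of $\nabla J$.

In Section~\ref{background} we fix the notation and recall, with their
proofs, the textbook facts that we use. In Section~\ref{geometry} we prove
Theorem~\ref{main}, together with the two further assertions in its longer
version \cite[Theorem~3.14]{LY1}.

\section{Background materials}\label{background}

We extend $g$, $J$ and $\nabla$ complex linearly to
$T_\C M=T^{1,0}M\oplus T^{0,1}M$. The projection onto $T^{1,0}M$ is
$\pi=\frac12(1-\sq J)$, and $\hn=\pi\circ\nabla$. The Hermitian metric on
$T^{1,0}M$ is $h(V,W)=g(V,\overline W)$.

\subsection{The two connections on $T^{1,0}M$}
By definition, $\cn$ preserves $h$ and has $(0,1)$-part $\bp$. The second
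condition says that
\begin{equation}\label{bracket}
\cn_ZW=\pi[Z,W]\qquad\text{for $Z$ of type $(0,1)$ and $W$ of type $(1,0)$},
\end{equation}
since for $W=W^k\,\p/\p z^k$ both sides are $Z(W^k)\,\p/\p z^k$. The
connection $\hn$ preserves $h$ as well, because $\nabla g=0$ and $\pi$ is an
orthogonal projection. Put
\[
A=\hn-\cn .
\]
Then $A_X$ is skew-Hermitian for every real vector $X$, so $\sq\tr A$ is a
\emph{real} $1$-form. A connection with local matrix $\theta$ has curvature
$d\theta+\theta\wedge\theta$, whose trace is $d\tr\theta$. Hence
\begin{equation}\label{trans}
\tr\fR=\tr\Theta+d\tr A .
\end{equation}

\subsection{The Riemannian codifferential}
On any Riemannian manifold, with a local orthonormal frame $\{e_a\}$ and
dual coframe $\{e^a\}$, one has $d=\sum_a e^a\wedge\nabla_{e_a}$ and
\begin{equation}\label{codiff}
d^*\varphi=-\sum_a\iota_{e_a}\nabla_{e_a}\varphi .
\end{equation}
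Indeed, for a compactly supported form $\alpha$, the vector field dual to
$X\mapsto\langle\alpha,\iota_X\varphi\rangle$ has divergence
$\langle d\alpha,\varphi\rangle+
\langle\alpha,\sum_a\iota_{e_a}\nabla_{e_a}\varphi\rangle$, and this
integrates to zero.

\section{Geometry of the first Levi-Civita Ricci form}\label{geometry}

\subsection{The trace of the difference of the two connections}

\begin{lemma}\label{key}
On a Hermitian manifold, $d^*\omega=-2\sq\tr A$.
\end{lemma}

\begin{proof}
Both sides are real $1$-forms, so it suffices to evaluate them on a local
vector field $Z$ of type $(0,1)$. Since
$(\nabla_X\omega)(Z,Y)=g((\nabla_XJ)Z,Y)$, formula \eqref{codiff} reads
\[
(d^*\omega)(Z)=\sum_a g\big((\nabla_{e_a}J)Z,e_a\big)
=\tr_{T_\C M}\big(X\mapsto(\nabla_XJ)Z\big).
\]
Differentiating $JZ=-\sq Z$ gives
\[
(\nabla_XJ)Z=-(\sq+J)\nabla_XZ=-2\sq\,\pi\nabla_XZ .
\]
Thus the endomorphism takes values in $T^{1,0}M$, and its trace is that of
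its restriction to $T^{1,0}M$. For $X$ of type $(1,0)$, the vanishing of
the torsion of $\nabla$ and \eqref{bracket} give
\[
\pi\nabla_XZ=\pi\nabla_ZX-\pi[Z,X]=A_ZX .
\]
Therefore $(d^*\omega)(Z)=-2\sq\tr A_Z$.
\end{proof}

\subsection{The first Aeppli-Chern class}
The following statement contains Theorem~\ref{main}.

\begin{theorem}\label{long}
Let $(M,\omega)$ be a compact Hermitian manifold. Then \eqref{formula}
holds and $[\fR^{(1)}]=c_1^{AC}(M)$ in $H^{1,1}_A(M)$. Furthermore,
\begin{enumerate}
\item $\fR^{(1)}=\Theta^{(1)}$ exactly when $d^*\omega=0$;
\item when $\bp\p^*\omega=0$, the form $\fR^{(1)}$ represents
$c_1(M)\in H^2_{dR}(M)$;
\item $d\fR^{(1)}=0$ exactly when $\p\bp\bp^*\omega=0$;
\item when $e^f\omega$ is balanced for some $f\in C^\infty(M,\R)$, the form
$\fR^{(1)}$ represents both $c_1^{BC}(M)\in H^{1,1}_{BC}(M)$ and
$c_1(M)\in H^{1,1}_{\bp}(M)$.
\end{enumerate}
\end{theorem}

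\begin{proof}
By \eqref{trans} and Lemma~\ref{key},
\begin{equation}\label{full}
\sq\tr\fR=\Theta^{(1)}-\frac12\,dd^*\omega .
\end{equation}
Here $d^*\omega$ is the sum of the $(0,1)$-form $\p^*\omega$ and its
conjugate $\bp^*\omega$, so the $(1,1)$-part of \eqref{full} is
\eqref{formula}. In particular, $\fR^{(1)}-\Theta^{(1)}$ lies in
$\p\,\Omega^{0,1}(M)+\bp\,\Omega^{1,0}(M)$. Hence $\fR^{(1)}$ is
$\p\bp$-closed and its Aeppli class is $c_1^{AC}(M)$.

(1). If $d^*\omega=0$, then $\fR^{(1)}=\Theta^{(1)}$ by \eqref{full}. The
converse follows from the $L^2$ pairing
\[
2\big(\Theta^{(1)}-\fR^{(1)},\omega\big)=(dd^*\omega,\omega)=\|d^*\omega\|^2 .
\]

(2). The $(0,2)$- and $(2,0)$-parts of $dd^*\omega$ are $\bp\p^*\omega$ and
its conjugate. When they vanish,
$\fR^{(1)}-\Theta^{(1)}=-\frac12dd^*\omega$ is $d$-exact.

(3). By \eqref{formula}, $-2\,d\fR^{(1)}$ is the sum of the $(2,1)$-form
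$\p\bp\bp^*\omega$ and its conjugate, which has type $(1,2)$.

(4). Replacing $g$ by $e^fg$ multiplies the inner product of $2$-forms by
$e^{-2f}$ and the volume form by $e^{nf}$. So the hypothesis says that
$(d\alpha,e^{(n-1)f}\omega)=0$ with respect to $g$ for all $1$-forms
$\alpha$, that is, $d^*(e^{(n-1)f}\omega)=0$. By \eqref{codiff},
\[
d^*\omega=(n-1)\,\omega(\operatorname{grad}f,\cdot)=(n-1)\sq\,(\bp f-\p f).
\]
Now \eqref{full} gives $\fR^{(1)}=\Theta^{(1)}-(n-1)\sq\,\p\bp f$, so the two
forms have the same Bott-Chern class and the same Dolbeault class.
\end{proof}

\begin{remark}
The proofs of Lemma~\ref{key} and \eqref{full} are local, and use the
integrability of $J$ only through \eqref{bracket}. On an almost Hermitian
manifold, the Chern connection is the connection preserving $g$ and $J$
whose torsion has no $(1,1)$-part, and \eqref{bracket} is the
$T^{1,0}M$-component of this condition. Hence the same lines prove
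Gauduchon's relation $\sq\tr\fR=\sq\tr\Theta-\frac12dd^*\omega$ on every
almost Hermitian manifold, compact or not.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} Broder, K.; Stanfield, J. On the Gauduchon curvature of
Hermitian manifolds. arXiv:2211.05973.

\bibitem{CCN} Chen, H.; Chen, L.; Nie, X. Chern-Ricci curvatures,
holomorphic sectional curvature and Hermitian metrics. arXiv:1905.02950.

\bibitem{FZ} Fu, J.; Zhou, X. Scalar curvatures in almost Hermitian
geometry and some applications. arXiv:1901.10130.

\bibitem{Ga} Gauduchon, P. Hermitian connections and Dirac operators.
Boll. Un. Mat. Ital. B (7) \textbf{11} (1997), no.~2, suppl., 257--288.

\bibitem{HLY} He, J.; Liu, K.; Yang, X. Levi-Civita Ricci-flat metrics on
compact complex manifolds. arXiv:1806.07206.

\bibitem{LY1} Liu, K.; Yang, X. Ricci curvatures on Hermitian manifolds.
Trans. Amer. Math. Soc. \textbf{369} (2017), 5157--5196. arXiv:1404.2481.

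\bibitem{LY2} Liu, K.; Yang, X. Minimal complex surfaces with Levi-Civita
Ricci-flat metrics. arXiv:1706.01219.

\bibitem{MC} Mart\'{\i}n Cabrera, F. The exterior derivative of the Lee form
of almost Hermitian manifolds. arXiv:1802.07970.

\bibitem{WY} Wang, J.; Yang, X. Curvatures of real connections on Hermitian
manifolds. Pacific J. Math. \textbf{337} (2025), no.~2. arXiv:1912.12024.

\end{thebibliography}
\end{document}
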